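\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Moment comparison for Rademacher chaoses]{Optimal moment comparison for Rademacher chaoses beyond the hypercontractive regime}
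\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For homogeneous Rademacher chaoses $f$ of any order $d$, we prove that $\|f\|_q\le (q/p)^{d/2}\|f\|_p$ when $5/3\le p\le 2\le q\le p/(p-1)$, and that the base $\sqrt{q/p}$ is optimal. This completes the solution of the asymptotic problem of Ivanisvili and Tkocz for $p\ge5/3$, $q\ge2$, and lowers the constant in the $L^1$--$L^2$ inequality from $e^{d/2}$ to $1.578^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Rademacher chaoses of order $d\ge1$, that is, homogeneous polynomials
\begin{equation}\label{e:chaos}
f(x)=\sum_{S\subseteq\{1,\dots,n\},\ |S|=d}a_S\,x_S,\qquad x_S:=\prod_{j\in S}x_j,\quad x\in\{-1,1\}^n,
\end{equation}
where $a_S\in\C$. The norm $\|\cdot\|_p$ is taken with respect to the uniform probability measure on the cube, and $p'=p/(p-1)$. For $1\le p\le q<\infty$, let $C_{p,q,d}$ be the smallest constant such that
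\begin{equation}\label{e:comparison}
\|f\|_q\le C_{p,q,d}\,\|f\|_p
\end{equation}
for all $n$ and all $f$ of the form \eqref{e:chaos}. For an arbitrary function $g=\sum_S a_Sx_S$ on the cube and $\zeta\in\C$, the noise operator is defined by $T_\zeta g=\sum_S\zeta^{|S|}a_Sx_S$.

For $d=1$, \eqref{e:comparison} is Khintchine's inequality. With real coefficients, the best constant for $(p,q)=(1,2)$ is $\sqrt2$ by a theorem of Szarek \cite{Sz}, and Haagerup \cite{Ha} found it whenever one of the exponents is $2$. For general $d$, the hypercontractive inequality of Bonami \cite{Bo} gives $C_{p,q,d}\le((q-1)/(p-1))^{d/2}$ for $p>1$. When $p\ge2$ this has the correct exponential rate in $d$, as one sees from Hermite polynomials \cite{LC} and the central limit theorem.

For $p<2$ a complex noise parameter does better. Using the inequalities of Beckner \cite{Be} and Weissler \cite{We1} for imaginary $\zeta$, Ivanisvili and Tkocz \cite{IT} proved that for $1\le p\le2$,
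\begin{equation}\label{e:IT}
C_{p,q,d}\le
\begin{cases}
e^{(1/p-1/q)d}, & \text{if } p\le q\le2,\\[2pt]
(q-1)^{\frac{q-p}{p(q-2)}\frac d2}, & \text{if } 2<q<p',\\[2pt]
(q-1)^{d/2}, & \text{if } q\ge p'.
\end{cases}
\end{equation}
In the third case the rate is again attained by Hermite polynomials. They posed the problem of determining $C_{p,q,d}$, even asymptotically as $d\to\infty$, in the remaining region $1/p+1/q>1$. They also recorded the belief that $C_{1,2,d}=2^{d/2}$, whose case $d=2$ goes back to Pe\l czy\'nski.

As observed in \cite{IT}, the estimates \eqref{e:IT} cannot be improved by applying Weissler's conjectured criterion for $\|T_\zeta\|_{p\to q}\le1$ with other complex values of $\zeta$. The recent completion of the proof of that conjecture \cite{IN,HI} therefore leaves them unchanged. Polynomials that are not homogeneous are studied in \cite{EI,IX}, and $e^{d/2}$ is still the bound on $C_{1,2,d}$ quoted in \cite{IX}. We are not aware of any published pair $p<q$ with $1/p+1/q>1$ for which the rate of $C_{p,q,d}$ has been found.

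Our main result finds it for all such pairs with $p\ge5/3$ and $q\ge2$.

\begin{theorem}[Optimal base]\label{th:main}
Let $5/3\le p\le2\le q\le p'$. Then, for every $d\ge1$,
\begin{equation}\label{e:main}
\frac{\Gamma(1+qd/2)^{1/q}}{\Gamma(1+pd/2)^{1/p}}\le C_{p,q,d}\le\Big(\frac qp\Big)^{d/2}.
\end{equation}
In particular, $\lim_{d\to\infty}C_{p,q,d}^{1/d}=\sqrt{q/p}$. The same holds if only real coefficients are allowed.
\end{theorem}

\begin{proof}
The upper bound is proved in Section~\ref{se:upper}. The lower bound and its asymptotic behavior are given by Theorem~\ref{th:lower}.
\end{proof}

\begin{remark}
The two sides of \eqref{e:main} differ by a factor $O(d^{1/10})$. Together with the third case of \eqref{e:IT}, the theorem gives
\[
\lim_{d\to\infty}C_{p,q,d}^{1/d}=\max\big\{\sqrt{q/p},\ \sqrt{q-1}\big\}\qquad\text{for all }5/3\le p\le2\le q<\infty .
\]
So there is a transition on the line $q=p'$. Above it the rate comes from Hermite polynomials of a real Gaussian variable, and below it from powers of a complex Gaussian variable.
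\end{remark}

Interpolation of moments then improves \eqref{e:IT} in a larger region, which includes $p=1$; the proof is in Section~\ref{se:upper}.

\begin{corollary}\label{co:interp}
Let $1\le p<q<\min\{p',5/2\}$, and put $p_*=\max\{p,5/3\}$ and $q_*=\max\{q,2\}$. Then
\[
C_{p,q,d}\le\Big(\frac{q_*}{p_*}\Big)^{\frac d2\cdot\frac{1/p-1/q}{1/p_*-1/q_*}},
\]
and the right-hand side is strictly smaller than that of \eqref{e:IT} for every $d\ge1$.
\end{corollary}

We next describe the inequality behind the upper bound. For $5/3\le p<2\le q<p'$, set
\begin{equation}\label{e:zeta0}
\rho:=\sqrt{\frac pq},\qquad
\zeta_0:=i\,\sqrt{\frac{1-2/q}{2/p-1}},\qquad
\ud\omega(\zeta):=\frac{1-|\zeta_0|^2}{|\zeta-\zeta_0|^2}\ud\sigma(\zeta),
\end{equation}
where $\sigma$ is the uniform probability measure on the unit circle $\T$. Then $|\zeta_0|<1$, and $\omega$ is the harmonic measure at $\zeta_0$.

\begin{theorem}[Averaged hypercontractivity]\label{th:hyper}
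Let $5/3\le p<2\le q<p'$ and $g:\{-1,1\}^n\to\C$.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{e:hyper}
\|T_\rho\, g\|_q\le\exp\int_\T\log\|T_\zeta g\|_p\ud\omega(\zeta).
\end{equation}
\item If $g$ has degree at most $d$ and $g_d$ is its homogeneous part of order $d$, then
\[
\|g_d\|_2\le(2/p)^{d/2}\|g\|_p .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
As $q\uparrow p'$, the measure $\omega$ concentrates at $i$ and \eqref{e:hyper} turns into Beckner's inequality. For $q=2$ we have $\omega=\sigma$. The radius $\sqrt{p/q}$ is the one that governs hypercontractivity for analytic functions on the circle \cite{We2} and in complex Gaussian space \cite{Ja}, and it gives the constant $(q/p)^{d/2}$ for Steinhaus chaoses \cite{Ba}. In those settings each variable has its own independent phase. In \eqref{e:hyper} all variables share a single phase.
\end{remark}

The following two cases illustrate the results.

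\begin{example}[$p=5/3$, $q=2$]
The optimal base is $\sqrt{6/5}=1.095\ldots$, while \eqref{e:IT} gives $e^{1/10}=1.105\ldots$. The product $(x_1+x_2)\cdots(x_{2d-1}+x_{2d})$ has base $2^{1/10}=1.071\ldots$. It is extremal for $d=1$ by \cite{Ha}, but exponentially far from extremal for large $d$.
\end{example}

\begin{example}[$p=1$, $q=2$]
Corollary~\ref{co:interp} gives, for every Rademacher chaos of order $d$,
\[
\|f\|_2\le(6/5)^{5d/2}\|f\|_1\le1.578^d\,\|f\|_1 .
\]
The base in \eqref{e:IT} is $\sqrt e=1.648\ldots$.
\end{example}

\begin{remark}[What is not proved]
We do not prove that $C_{1,2,d}=2^{d/2}$, and in the region $1/p+1/q>1$ we do not determine the base when $p<5/3$ or $q<2$. The number $5/3$ is chosen to keep the estimates short, but some restriction of this kind is needed for our method; see Remark~\ref{re:threshold}.
\end{remark}

The proof of Theorem~\ref{th:hyper} has two ingredients.

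(1) We prove two inequalities that compare a random sign with a random point on an ellipse. They go in opposite directions for exponents below and above $2$, and their error terms are given by the same entropy functional.

(2) We replace the variables, one at a time, by a polynomial in $\zeta$ that takes values in a rotated copy of the first ellipse when $\zeta\in\T$ and in a multiple of the second when $\zeta=\zeta_0$. The two error terms then cancel exactly, by the mean value property of $\omega$.

Several general ideas are borrowed. Reduction to two-point inequalities is the method of \cite{Bo,Be,We1}, and complex analysis in the noise parameter is used for moment comparison in \cite{EI}. Bounding a norm inside the disc by a family of norms on its boundary is the viewpoint of \cite{CCRSW}, and the entropy form of such inequalities is in the spirit of \cite{CC}.

Section~\ref{se:setup} defines the ellipses and the entropy functional. Section~\ref{se:twopoint} contains the two-point inequalities. The upper bound is derived in Section~\ref{se:upper} and the lower bound in Section~\ref{se:lower}. Two elementary estimates are deferred to Appendix~\ref{ap:A}.

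\section{Ellipses and entropy on the circle}\label{se:setup}

Throughout, $z=e^{i\phi}$ is a point of $\T$, and $\e$ is a uniform random sign independent of everything else. We use the conventions $\log0=-\infty$ and $0\log0=0$.

\begin{definition}
For $1<s<\infty$, put
\[
\delta_s:=\frac2s-1=\frac1s-\frac1{s'},\qquad \Xi_s(z):=\sqrt{\frac s2}\,\big(z+\delta_s\bar z\big).
\]
For $c=c_1+ic_2$ with $|c|\le1$, define a probability density on $\T$ and its entropy by
\[
\nu_c(z):=1+\Re(cz),\qquad D(c):=\int_\T\nu_c\log\nu_c\ud\sigma .
\]
Let $\Delta(c):=D(c)/|c|^2$, with $\Delta(0):=1/4$, and
\begin{equation}\label{e:Is}
I_s(c):=\Delta(c)\Big(\frac{c_1^2}{s}+\frac{c_2^2}{s'}\Big)=\frac{\Delta(c)}2\Big(|c|^2+\delta_s\Re(c^2)\Big).
\end{equation}
\end{definition}

Let $P$ be a polynomial with $P(0)=1$ and no zeros in the open unit disc. Expanding $\log P$ in a power series gives
\begin{equation}\label{e:logP}
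\int_\T\nu_c(z)\log|P(z)|\ud\sigma=\tfrac12\Re\big(P'(0)\,\bar c\big),\qquad
\int_\T\nu_c(z)\log|P(\bar z)|\ud\sigma=\tfrac12\Re\big(P'(0)\,c\big).
\end{equation}

\begin{lemma}\label{le:entropy}
The following assertions hold.
\begin{enumerate}[(i)]
\item $\Delta(c)$ is a nondecreasing function of $|c|$ alone.
\item The function $c\mapsto c_2^2\,\Delta(c)$ is convex on the closed unit disc.
\item If $y=|\beta|^2\le1$ and $c=2\beta/(1+y)$, then $D(c)=\dfrac{2y}{1+y}-\log(1+y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rotation invariance, $D(c)=D(|c|)$. Taylor's formula reads
\[
(1+u)\log(1+u)=u+u^2\int_0^1\frac{1-v}{1+uv}\ud v .
\]
Take $u=\pm|c|\cos\phi$ and average over the sign and over $\phi$. For $|c|<1$ this gives
\[
\Delta(c)=\int_\T\int_0^1\frac{(1-v)\cos^2\phi}{1-v^2|c|^2\cos^2\phi}\ud v\ud\sigma ,
\]
which proves (i). The function $(u,w)\mapsto u^2/w$ is jointly convex for $w>0$ and nonincreasing in $w$, and the denominator above is concave in $c$. This proves (ii). Both assertions extend to $|c|=1$ by continuity. For (iii), note that $\nu_c=|1+\beta z|^2/(1+y)$ and apply \eqref{e:logP}.
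\end{proof}

\section{Two-point inequalities}\label{se:twopoint}

In this section $U$ and $V$ are complex functions on a finite probability space. In the expression $\|U+\e V\|_s$, the average is also taken over $\e$.

\subsection{Exponents below two}
Fix $5/3\le p<2$, and write $\Xi=\Xi_p$ and $k=1-p/2$. For $0\le r<1$ with $r\ne\sqrt{p/2}$, the function $m_r:=|1+r\Xi|^2$ does not vanish on $\T$, and we set
\begin{equation}\label{e:J}
Q_r:=|\Xi|^2-1+(p'-2)(1-r^2)\frac{(\Im\Xi)^2}{m_r},\qquad J(r):=\int_\T m_r^{-k}\,Q_r\ud\sigma .
\end{equation}
Lemma~\ref{le:A1} states that $J(r)\le0$. This fact is used twice in the next proof.

\begin{lemma}\label{le:2P}
For all $a,b\in\C$,
\begin{equation}\label{e:2P}
\int_\T\bigg(\frac{|a+b\,\Xi(z)|^{p'}+|a+b\,\Xi(\bar z)|^{p'}}2\bigg)^{p/p'}\ud\sigma\le\E|a+b\e|^p .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: real coefficients.} Let $\Psi(r)=\int_\T m_r^{p/2}\ud\sigma$ and $R(r)=\E|1+r\e|^p$. We show that $\Psi\le R$ on $[0,1)$. The operator
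\[
\mathcal L=(1-r^2)\partial_r^2+2(p-1)r\,\partial_r-p(p-1)
\]
annihilates $(1\pm r)^p$, so $\mathcal LR=0$. Since $(\Re\Xi+r|\Xi|^2)^2=m_r|\Xi|^2-(\Im\Xi)^2$, we have
\[
\partial_rm_r^{p/2}=p\,m_r^{-k}\big(\Re\Xi+r|\Xi|^2\big),\qquad
\partial_r^2m_r^{p/2}=p\,m_r^{-k}\Big((p-1)|\Xi|^2+(2-p)\frac{(\Im\Xi)^2}{m_r}\Big).
\]
As $p'-2=(2-p)/(p-1)$, it follows that $\mathcal L\Psi=p(p-1)J\le0$ for $r\ne\sqrt{p/2}$.

Both $\Psi$ and $R$ are even and of class $C^1$. Hence $W=(1-r^2)^{1-p}(\Psi'R-\Psi R')$ is continuous on $[0,1)$ and vanishes at $0$. Except at one point, $W'=(1-r^2)^{-p}R\,\mathcal L\Psi\le0$. Thus $W\le0$, so $\Psi/R$ is nonincreasing. Since $\Psi(0)=R(0)$, we get $\Psi\le R$.

\textbf{Step 2: complex coefficients.} Both sides of \eqref{e:2P} are homogeneous of degree $p$ and invariant under $b\mapsto-b$. So we may assume that $|a\pm b|=1\pm r$ with $r\in[0,1]$, and the right-hand side is then $R(r)$. By continuity we may also assume that $r\notin\{\sqrt{p/2},1\}$ and that $\theta:=\Im(\bar ab)\ne0$. We have $|a|^2+|b|^2=1+r^2$, $\Re(\bar ab)=r$ and $|a|^2|b|^2=r^2+\theta^2$. Hence, for some $\lambda\in(0,1)$,
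\[
|a|^2=1-\lambda(1-r^2),\qquad |b|^2=r^2+\lambda(1-r^2),\qquad \theta^2=\lambda(1-\lambda)(1-r^2)^2 .
\]

Fix $z$, and write $t=\Im\Xi(z)$ and $\widetilde m=|r+\Xi(z)|^2$. The numbers $|a+b\,\Xi(z)|^2$ and $|a+b\,\Xi(\bar z)|^2$ are $M\mp2\theta t$, where
\[
M=(1-\lambda)m_r+\lambda\widetilde m=m_r+\lambda(1-r^2)\big(|\Xi|^2-1\big).
\]
Write their square roots, in some order, as $u\pm v$ with $u\ge v\ge0$. Then $u^2$ and $v^2$ are the roots of $\chi(X)=X^2-MX+\theta^2t^2$. The imaginary part of $(1+r\bar\Xi)(r+\Xi)$ is $(1-r^2)t$, so $m_r\widetilde m\ge(1-r^2)^2t^2$. Therefore
\[
\chi\big((1-\lambda)m_r\big)=\lambda(1-\lambda)\big((1-r^2)^2t^2-m_r\widetilde m\big)\le0 .
\]
It follows that $u^2\ge(1-\lambda)m_r$, and so $v^2=\theta^2t^2/u^2\le\lambda(1-r^2)^2t^2/m_r$.

Bonami's two-point inequality \cite{Bo} states that $\|u+v\e\|_s^2\le u^2+(s-1)v^2$ for real $u,v$ and $s\ge2$. With $s=p'$ it yields
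\[
\|u+v\e\|_{p'}^2\le M+(p'-2)v^2\le m_r+\lambda(1-r^2)Q_r .
\]
The integrand in \eqref{e:2P} equals $\|u+v\e\|_{p'}^p$. By the concavity of $X\mapsto X^{p/2}$, the left-hand side of \eqref{e:2P} is at most
\[
\Psi(r)+\frac p2\,\lambda(1-r^2)J(r)\le\Psi(r)\le R(r).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:below}
Let $5/3\le p<2$. For all $U,V$ and every $|c|\le1$,
\[
\int_\T\nu_c(z)\log\|U+\Xi_p(z)V\|_p\ud\sigma\le\log\|U+\e V\|_p+I_p(c).
\]
\end{proposition}

\begin{proof}
We may assume that $U$ and $V$ are not both zero. Put
\[
N(z)=\|U+\Xi_p(z)V\|_p,\qquad \widetilde N(z)=\Big(\frac{N(z)^{p'}+N(\bar z)^{p'}}2\Big)^{1/p'}.
\]
These functions are bounded and dominate the modulus of a nonzero trigonometric polynomial, so their logarithms are integrable. Apply Minkowski's inequality with exponent $p'/p\ge1$, and then Lemma~\ref{le:2P} at each point of the probability space. This gives
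\[
\int_\T\widetilde N^p\ud\sigma\le\|U+\e V\|_p^p .
\]

By Jensen's inequality, $\int\nu\log(h/\nu)\ud\sigma\le\log\int h\ud\sigma$ for any probability density $\nu$ and any $h\ge0$. We use this twice, noting that $\nu_{c_1}$ is the symmetrization of $\nu_c$ under $z\mapsto\bar z$. First take $\nu=\nu_c$ and $h=\nu_{c_1}(N/\widetilde N)^{p'}$, which has integral $1$. Then take $\nu=\nu_{c_1}$ and $h=\widetilde N^p$. We obtain
\begin{align*}
\int_\T\nu_c\log N\ud\sigma&\le\int_\T\nu_{c_1}\log\widetilde N\ud\sigma+\frac{D(c)-D(c_1)}{p'},\\
\int_\T\nu_{c_1}\log\widetilde N\ud\sigma&\le\log\|U+\e V\|_p+\frac{D(c_1)}p .
\end{align*}
The error terms add up to $D(c)/p'+\delta_pD(c_1)$. This is at most $I_p(c)$, because $\delta_p>0$ and $D(c_1)\le c_1^2\Delta(c)$ by Lemma~\ref{le:entropy}(i).
\end{proof}

\subsection{Exponents above two}
For these exponents the inequality is reversed for a suitable choice of $c$.

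\begin{proposition}\label{pr:above}
Let $2\le q\le5/2$. For all $U,V$ there exists $c$ with $|c|\le1$ such that
\begin{equation}\label{e:above}
\int_\T\nu_c(z)\log\|U+\Xi_q(z)V\|_q\ud\sigma\ge\log\|U+\e V\|_q+I_q(c).
\end{equation}
\end{proposition}

\begin{proof}
Again we may assume that $U$ and $V$ are not both zero. Put $\eta=-\delta_q\in[0,1/5]$, so that $\sqrt{1-\eta}\;\Xi_q(z)=z-\eta\bar z$.

\textbf{Step 1: constants.} Suppose that $U=a$ and $V=b$ are complex numbers. The Joukowski map $\beta\mapsto1/\beta-\eta\beta$ sends the open unit disc onto the complement, in the Riemann sphere, of the solid ellipse $\mathcal E=\{\bar\beta-\eta\beta:|\beta|\le1\}$. Since \eqref{e:above} is unaffected when $(a,b)$ is multiplied by a nonzero number, we may assume that for some $|\beta|\le1$ one of the following holds:
\[
\text{(A)}\quad a=1-\eta\beta^2,\ \ b=\sqrt{1-\eta}\,\beta;\qquad\qquad
\text{(B)}\quad a=\bar\beta-\eta\beta,\ \ b=\sqrt{1-\eta}.
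\]
Write $y=|\beta|^2$ and $\Re(\beta^2)=yt$ with $t\in[-1,1]$, and choose $c=2\beta/(1+y)$.

In case (A), $a+b\,\Xi_q(z)=(1+\beta z)(1-\eta\beta\bar z)$. In case (B), $a+b\,\Xi_q(z)=zP(\bar z)$ with $P(w)=1+aw-\eta w^2$, and $P$ has no zeros in the open disc because $-a\in\mathcal E$. In both cases \eqref{e:logP} shows that the left-hand side of \eqref{e:above} equals $y(1-\eta t)/(1+y)$. Moreover, $I_q(c)=\frac12(1-\eta t)D(c)$. By Lemma~\ref{le:entropy}(iii), the inequality \eqref{e:above} becomes
\begin{equation}\label{e:goal}
\E|a+b\e|^q\le(1+y)^{q(1-\eta t)/2}.
\end{equation}

The left-hand side of \eqref{e:goal} is $\E(m+\ell\e)^{q/2}$, where $m=|a|^2+|b|^2$ and $\ell=2|\Re(\bar ab)|$. In case (A),
\begin{equation}\label{e:ml}
m=1+(1-\eta)y-2\eta yt+\eta^2y^2,\qquad \ell=(1-\eta y)\sqrt{2(1-\eta)y(1+t)},
\end{equation}
and \eqref{e:goal} is Lemma~\ref{le:A2}. In case (B), $m$ is smaller than in \eqref{e:ml} by $\eta(1-y)(1-\eta y)$, and the factor $1-\eta y$ in $\ell$ is replaced by $1-\eta\le1-\eta y$. Since $\E(m+\ell\e)^{q/2}$ is nondecreasing in $m$ and in $\ell$ for $0\le\ell\le m$, case (B) follows from case (A).

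\textbf{Step 2: functions.} Let $\mathbf E$ denote expectation on the underlying space, and let $w=\frac12(|U+V|^q+|U-V|^q)$. Normalize so that $\mathbf Ew=\|U+\e V\|_q^q=1$. Points where $w=0$ contribute nothing below and are omitted. At every other point, Step 1 provides a number $\gamma$ in the closed unit disc such that $h(z)=|U+\Xi_q(z)V|^q$ satisfies
\begin{equation}\label{e:pointwise}
\int_\T\nu_\gamma\log\frac h{w\,\nu_\gamma}\ud\sigma\ge qI_q(\gamma)-D(\gamma)=:G(\gamma).
\end{equation}
By \eqref{e:Is}, $G(\gamma)=(q-2)(\Im\gamma)^2\Delta(\gamma)$, which is convex by Lemma~\ref{le:entropy}(ii).

Take $c=\mathbf E[w\gamma]$, so that $\nu_c=\mathbf E[w\nu_\gamma]$. The log-sum inequality gives, for almost every $z$,
\[
\nu_c\log\frac{\mathbf Eh}{\nu_c}\ge\mathbf E\Big[w\,\nu_\gamma\log\frac h{w\,\nu_\gamma}\Big].
\]
Integrating over $\T$ and using \eqref{e:pointwise}, we get
\[
q\int_\T\nu_c\log\|U+\Xi_qV\|_q\ud\sigma-D(c)\ge\mathbf E[wG(\gamma)]\ge G(c)=qI_q(c)-D(c),
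\]
which is \eqref{e:above}.
\end{proof}

\section{Upper bound}\label{se:upper}

In this section we prove Theorem~\ref{th:hyper} and its consequences. For the induction to close, the coefficients must be allowed to depend on $\zeta$. Let $\mathcal A_n$ be the set of functions
\[
F(\zeta,w)=\sum_{S\subseteq\{1,\dots,n\}}a_S(\zeta)\,w_S,\qquad \zeta\in\C,\ w\in\C^n,
\]
where each $a_S$ is a polynomial. Norms below are taken in the variable $x$ of the cube.

\begin{theorem}\label{th:upper}
Let $5/3\le p<2\le q<p'$, and let $\rho,\zeta_0,\omega$ be as in \eqref{e:zeta0}. For every $n\ge0$ and $F\in\mathcal A_n$,
\[
\log\|F(\zeta_0,\rho x)\|_q\le\int_\T\log\|F(\zeta,\zeta x)\|_p\ud\omega(\zeta).
\]
\end{theorem}

\begin{proof}
For $n=0$ this is the subharmonicity of $\log|F|$. Let $n\ge1$, assume the result for $n-1$, and write $F=F_0(\zeta,w')+w_nF_1(\zeta,w')$ with $w'=(w_1,\dots,w_{n-1})$. Define functions of $x'\in\{-1,1\}^{n-1}$ by
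\[
U=F_0(\zeta_0,\rho x'),\quad V=\rho F_1(\zeta_0,\rho x'),\qquad
U_\zeta=F_0(\zeta,\zeta x'),\quad V_\zeta=\zeta F_1(\zeta,\zeta x').
\]
Then $\|F(\zeta_0,\rho x)\|_q=\|U+\e V\|_q$ and $\|F(\zeta,\zeta x)\|_p=\|U_\zeta+\e V_\zeta\|_p$.

For $z\in\T$, consider the polynomial
\[
X_z(\zeta)=\sqrt{p/2}\,\big(z+\delta_p\zeta^2\bar z\big).
\]
The point $\zeta_0$ was chosen so that $\delta_p\zeta_0^2=\delta_q$. Hence
\[
X_z(\zeta_0)=\rho\,\Xi_q(z),\qquad\text{and}\qquad X_z(\zeta)=\zeta\,\Xi_p(\bar\zeta z)\quad\text{for }\zeta\in\T .
\]
The induction hypothesis, applied to $F_0+X_zF_1\in\mathcal A_{n-1}$, therefore reads
\begin{equation}\label{e:IH}
\log\|U+\Xi_q(z)V\|_q\le\int_\T\log\|U_\zeta+\Xi_p(\bar\zeta z)V_\zeta\|_p\ud\omega(\zeta),\qquad z\in\T .
\end{equation}

Since $q<p'\le5/2$, Proposition~\ref{pr:above} provides a number $c$ for the pair $U,V$. We integrate \eqref{e:IH} against $\nu_c(z)\ud\sigma(z)$. The integrand is bounded above, so the order of integration may be exchanged. Replacing $z$ by $\zeta z$, using $\nu_c(\zeta z)=\nu_{c\zeta}(z)$, and applying Proposition~\ref{pr:below}, we find
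\begin{align*}
\log\|U+\e V\|_q+I_q(c)
&\le\int_\T\int_\T\nu_{c\zeta}(z)\log\|U_\zeta+\Xi_p(z)V_\zeta\|_p\ud\sigma(z)\ud\omega(\zeta)\\
&\le\int_\T\log\|U_\zeta+\e V_\zeta\|_p\ud\omega(\zeta)+\int_\T I_p(c\zeta)\ud\omega(\zeta).
\end{align*}
Finally, $\int\zeta^2\ud\omega=\zeta_0^2$, so \eqref{e:Is} gives
\[
\int_\T I_p(c\zeta)\ud\omega(\zeta)=\frac{\Delta(c)}2\Big(|c|^2+\delta_p\Re(c^2\zeta_0^2)\Big)=I_q(c).
\]
The entropy terms cancel, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyper}]
Let $g=\sum_Sa_Sx_S$. For (i), apply Theorem~\ref{th:upper} to $F(\zeta,w)=\sum_Sa_Sw_S$. For (ii), take $q=2$, so that $\zeta_0=0$, and $F(\zeta,w)=\sum_{|S|\le d}a_S\zeta^{d-|S|}w_S$. Then $F(\zeta,\zeta x)=\zeta^dg(x)$ and $F(0,\rho x)=\rho^dg_d(x)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
If $f$ has the form \eqref{e:chaos}, then $T_\zeta f=\zeta^df$. So \eqref{e:hyper} gives $\rho^d\|f\|_q\le\|f\|_p$ when $p<2$ and $q<p'$. The case $q=p'>2$ follows by continuity in $q$, and the case $p=q=2$ is trivial.
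\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:interp}]
The hypotheses imply $5/3\le p_*<2\le q_*<p_*'$. Let $f\ne0$ be a chaos of order $d$. The function $s\mapsto\log\|f\|_{1/s}$ is convex, and $p\le p_*$, $q\le q_*$. Comparing two slopes and using Theorem~\ref{th:main},
\[
\frac{\log(\|f\|_q/\|f\|_p)}{1/p-1/q}\le\frac{\log(\|f\|_{q_*}/\|f\|_{p_*})}{1/p_*-1/q_*}\le\frac d2\cdot\frac{\log(q_*/p_*)}{1/p_*-1/q_*}.
\]
This is the asserted bound. The last fraction is the mean of $1/s$ over $[1/q_*,1/p_*]$. The estimate \eqref{e:IT} has the same form with the mean taken over $[1/q_*,1/q_*']$, understood as $2$ when $q_*=2$. Our mean is strictly smaller because $1/p_*>1/q_*'$.
\end{proof}

\section{Lower bound}\label{se:lower}

The matching example is a discrete version of the powers of a complex Gaussian variable. These are standard test functions in Gaussian space, and we include the short argument for completeness.

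\begin{theorem}\label{th:lower}
For $1\le p\le q<\infty$, even if only real coefficients are allowed,
\[
C_{p,q,d}\ge\frac{\Gamma(1+qd/2)^{1/q}}{\Gamma(1+pd/2)^{1/p}}\ge c_{p,q}\,d^{-\frac12(\frac1p-\frac1q)}\Big(\frac qp\Big)^{d/2},
\]
where $c_{p,q}>0$ does not depend on $d$.
\end{theorem}

\begin{proof}
Let $n$ be even. Put $w_j=x_j/\sqrt n$ for $j\le n/2$ and $w_j=ix_j/\sqrt n$ for $j>n/2$. Then
\[
f_n=d!\,\Re\sum_{|S|=d}w_S
\]
is a chaos of order $d$ with real coefficients. The power sums $P_l=\sum_jw_j^l$ satisfy $P_2=0$ and $|P_l|\le n^{1-l/2}$ for $l\ge3$. The variable $P_1$ has bounded moments of every order, and it converges in law to a rotation invariant complex Gaussian variable $Z$ with $\E|Z|^2=1$.

By Newton's identities, $d!\sum_{|S|=d}w_S-P_1^d$ is a fixed polynomial in $P_1,\dots,P_d$, each of whose monomials contains some $P_l$ with $l\ge2$. Therefore, for $s\ge1$,
\[
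\lim_{n\to\infty}\|f_n\|_s=\|\Re Z^d\|_s=\|\cos\phi\|_{L^s(\sigma)}\,\Gamma(1+sd/2)^{1/s}.
\]
The first factor is nondecreasing in $s$, which gives the first inequality. The second follows from Stirling's formula, $\Gamma(1+sd/2)^{1/s}\sim(\pi sd)^{1/(2s)}(sd/2e)^{d/2}$.
\end{proof}

\appendix
\section{Two technical lemmas}\label{ap:A}

\begin{lemma}\label{le:A1}
Let $5/3\le p<2$ and $0\le r<1$, $r\ne\sqrt{p/2}$. Then the quantity $J(r)$ defined in \eqref{e:J} is nonpositive.
\end{lemma}

\begin{proof}
Write $\delta=\delta_p\le1/5$, so that $k=\delta/(1+\delta)\le1/6$. By continuity we may assume $r>0$.

\textbf{Step 1: reformulation.} We have
\[
|\Xi|^2-1=k\,(2\cos2\phi-1+\delta),\qquad (p'-2)(\Im\Xi)^2=2k(1-\delta)\sin^2\phi .
\]
Replace $z$ by $-z$, so that $m_r$ becomes $m=|1-r\Xi|^2$. Let $\mu$ be the probability measure proportional to $m^{-k}\ud\sigma$, and put $M_j=\int\cos j\phi\ud\mu$. Then $J(r)\le0$ is equivalent to
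\begin{equation}\label{e:A-goal}
\frac{2M_2}{1-\delta}+(1-r^2)\int\frac{2\sin^2\phi}m\ud\mu\le1 .
\end{equation}

The function $y\mapsto(1+\delta)y/(1+\delta y)^2$ increases on $[0,1/\delta]$ from $0$ to $(1+\delta)/(4\delta)>1$. Let $y\in(0,1/\delta)$ be the point where it equals $r^2$. Then $y\ne1$ and
\[
(1+\delta y)(1-r\Xi)=(1-\sqrt y\,z)(1-\delta\sqrt y\,\bar z).
\]
With $\alpha=\min\{\sqrt y,1/\sqrt y\}$ and $\beta=\delta\sqrt y$, we have $0<\beta<\alpha<1$ and
\[
m=\frac{\max\{1,y\}}{(1+\delta y)^2}\,|1-\alpha z|^2\,|1-\beta z|^2 .
\]
Since $(1-\alpha z)^{-k}(1-\beta z)^{-k}$ has nonnegative Taylor coefficients, $0\le M_j\le1$ for all $j$.

For $0<u<1$, the expansion of the Poisson kernel gives
\begin{equation}\label{e:K}
K_u:=\frac{2\sin^2\phi}{|1-uz|^2}=1+u\cos\phi-(1-u^2)\sum_{j\ge2}u^{j-2}\cos j\phi .
\end{equation}
Because $\alpha|1-\beta z|^2-\beta|1-\alpha z|^2=(\alpha-\beta)(1-\alpha\beta)$, the second term of \eqref{e:A-goal} equals $AB$, where
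\[
A=\frac{1-(1-\delta)y+\delta^2y^2}{\max\{1,y\}\,(1-\alpha\beta)}\ge0,\qquad
B=\int\frac{\alpha K_\alpha-\beta K_\beta}{\alpha-\beta}\ud\mu\ge0 .
\]
It suffices to show that $2.5M_2+AB\le1$.

\textbf{Step 2: bounds for $B$, $M_1$ and $M_2$.} Put $s_j=\alpha^j+\beta^j$. For $j\ge2$, the coefficient of $\cos j\phi$ in $\alpha K_\alpha-\beta K_\beta$ is
\[
(1-\beta^2)\beta^{j-1}-(1-\alpha^2)\alpha^{j-1}\le(\alpha^2-\beta^2)\beta^{j-1}.
\]
Hence
\begin{equation}\label{e:B}
B\le1+s_1\Big(M_1+\beta M_2+\frac{\beta^2}{1-\beta}\Big).
\end{equation}
Next, $\sin\phi\,\partial_\phi\log m=\alpha K_\alpha+\beta K_\beta$, so integration by parts yields
\[
M_1=k\int(\alpha K_\alpha+\beta K_\beta)\ud\mu,\qquad
M_2=k\int\cos\phi\,(\alpha K_\alpha+\beta K_\beta)\ud\mu .
\]
By \eqref{e:K}, the cosine series of $2\cos\phi\,K_u$ begins with $u+(1+u^2)\cos\phi+u^3\cos2\phi$, and all its later coefficients are negative. Discarding the negative terms of both series, we obtain
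\begin{equation}\label{e:M}
M_1\le\frac{s_1+s_2M_1}6,\qquad M_2\le\frac{s_2+(s_1+s_3)M_1+s_4M_2}{12}.
\end{equation}

\textbf{Step 3: when $y<1$.} Here $\beta\le\sqrt y/5$ and $s_j\le(1+5^{-j})y^{j/2}$. From \eqref{e:M},
\begin{align*}
M_1&\le\frac{0.2\sqrt y}{1-0.174y}\le\sqrt y\,(0.2+0.043y),\\
M_2&\le\frac{y\,(0.107+0.025y)}{1-0.084y}\le y\,(0.107+0.038y)\le0.145y .
\end{align*}
From \eqref{e:B} and $2y^{3/2}\le y+y^2$,
\[
B\le1+0.24y+0.0864y^2+0.06y^{3/2}\le1+0.27y+0.117y^2 .
\]
Also $\alpha\beta=\delta y$, so
\[
A\le\frac{1-0.8y+0.04y^2}{1-0.2y}\le1-0.6y-0.08y^2 .
\]
Thus $AB\le1-0.33y-0.125y^2$, while $2.5M_2\le0.2675y+0.095y^2$. Their sum is at most $1$.

\textbf{Step 4: when $1<y<1/\delta$.} Now $\alpha\beta=\delta$, and $(1-\alpha^j)(1-\beta^j)\ge0$ gives $s_j\le1+5^{-j}$. So the computation of Step 3 at $y=1$ shows that $M_1\le0.243$ and $M_2\le0.145$. Since $\beta^2\le\delta\le0.2$, we have $\beta\le0.448$, and \eqref{e:B} gives
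\[
B\le1+1.2\,(0.243+0.065+0.363)\le1.81 .
\]
The numerator of $A$ decreases on $[1,1/\delta]$, so $A\le(\delta+\delta^2)/(1-\delta)\le0.3$. Hence $2.5M_2+AB\le0.363+0.543<1$.
\end{proof}

\begin{remark}\label{re:threshold}
For any $1<p<2$, with $\delta=\delta_p$, a Taylor expansion at $r=0$ gives
\[
J(r)=-\frac{\delta\,(3\delta^2-9\delta+2)}{2(1+\delta)^2}\,r^2+O(r^4).
\]
The leading coefficient is positive when $p<(15+\sqrt{57})/14=1.610\ldots$. For such $p$, Step 1 of the proof of Lemma~\ref{le:2P} shows that \eqref{e:2P} fails. This limits the method only, and says nothing against \eqref{e:main} for smaller $p$.
\end{remark}

\begin{lemma}\label{le:A2}
Let $2\le q\le5/2$, $\eta=1-2/q$, $y\in[0,1]$ and $t\in[-1,1]$, and define $m$ and $\ell$ by \eqref{e:ml}. Then
\[
\Phi(t):=\E(m+\ell\e)^{q/2}\le(1+y)^{q(1-\eta t)/2}.
\]
\end{lemma}

\begin{proof}
For $q=2$ both sides equal $1+y$, so let $q>2$. Put $\kappa=q/2-1\in(0,1/4]$ and $L=\log(1+y)$. Then $\eta=\kappa/(1+\kappa)$, so $\kappa-\eta=\kappa\eta$ and $\eta\ge4\kappa/5$. The right-hand side satisfies
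\[
(1+y)^{1+\kappa}e^{-\kappa Lt}\ge(1+y)^{1+\kappa}(1-\kappa Lt)=:\Lambda(t).
\]

As functions of $t$, both $m$ and $\ell^2$ are affine, $m$ is positive and nonincreasing, and $\ell^2$ is nondecreasing. At $t=1$ we have $m\pm\ell=(1-\eta y\pm\sqrt{(1-\eta)y})^2$, so $\ell\le m$ on $[-1,1]$. In the binomial series
\[
\Phi(t)=m^{1+\kappa}+\sum_{j\ge1}\binom{1+\kappa}{2j}\ell^{2j}\,m^{1+\kappa-2j},
\]
the coefficients are nonnegative. The first term is convex, and each later term is a product of nonnegative, nondecreasing, convex functions. Thus $\Phi$ is convex. Since $\Lambda$ is affine, it is enough to prove $\Phi\le\Lambda$ at $t=\pm1$.

\textbf{The endpoint $t=1$.} For $0\le r\le5/4$,
\[
\big(\E|1+r\e|^{1/2}\big)^2=\tfrac12\Big(\max\{1,r\}+\sqrt{|1-r^2|}\Big)\le1 .
\]
As $q-2\le1/2$, Jensen's inequality gives $\E|1+r\e|^{q-2}\le1$. Integrating twice in $r$, we get $\E|1+r\e|^q\le1+\frac12q(q-1)r^2$ in this range. We use this with $r^2=(1-\eta)y/(1-\eta y)^2\le5/4$. Together with Bernoulli's inequality, it yields
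\begin{align*}
\Phi(1)&\le(1-\eta y)^{2\kappa}\big((1-\eta y)^2+(1+2\kappa)y\big)\\
&\le(1-2\kappa\eta y)\big(1+y+2\kappa\eta y+\eta^2y^2\big)
\le1+y-\kappa\eta y^2\le1+y-\tfrac45\kappa^2y^2 .
\end{align*}
On the other hand, $e^u(1-u)\ge(1+u+u^2/2)(1-u)\ge1-\frac34u^2$ for $0\le u\le1/2$, and $(1+y)L^2\le y^2$. Hence
\[
\Lambda(1)=(1+y)\,e^{\kappa L}(1-\kappa L)\ge1+y-\tfrac34\kappa^2y^2\ge\Phi(1).
\]

\textbf{The endpoint $t=-1$.} Here $\ell=0$ and $m=(1+y)(1+\eta\tau)$, where $\tau=y(1+\eta y)/(1+y)$. We need $(1+\eta\tau)^{1+\kappa}\le1+\kappa L$. By Taylor's formula and $\kappa\eta\le1/20$,
\[
(1+\eta\tau)^{1+\kappa}\le1+\kappa\Big(\tau+\frac{\tau^2}{40}\Big).
\]
Since $(1+\eta y)^2\le1+y$, we have $\tau^2\le y^2/(1+y)$. Therefore
\[
\tau+\frac{\tau^2}{40}\le\frac y{1+y}+\Big(\frac15+\frac1{40}\Big)\frac{y^2}{1+y}
\le\frac y{1+y}+\frac{y^2}{(1+y)(2+y)}=\frac{2y}{2+y}\le L .\qedhere
\]
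\end{proof}

\end{document}
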